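\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{convention}[thm]{}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathbb W}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathcal O}
\newcommand{\J}{\mathcal J}
\newcommand{\T}{\mathcal T}
\newcommand{\wt}{\widetilde}
\newcommand{\un}{\underline}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ver}{Vert}
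\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Bl}{Bl}

\title{The degree of the discriminant of a Lagrangian fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An elliptic K3 surface has at least three singular fibers. We determine the analogous bound in every dimension: the discriminant of a Lagrangian fibration of a projective hyperk\"ahler manifold over $\PP^n$ has degree at least $2n+1$, and this value is attained. Up to isogeny of the fibers, it is attained only by Hilbert schemes of points on elliptic K3 surfaces with three singular fibers.

If the local monodromies are transvections, we show that the degree is at least $5n+1$, and at least $5n+b_2-3$ in Picard number two. No assumption is made on the deformation type of the manifold or on the polarization type of the fibers.

Both results come from a study of the Mordell-Weil group of the fibration over a general line. We classify the fibrations for which the monodromy on the cohomology over a moving line is trivial, and we prove that the variable part of this cohomology has rank at least $n-1$ whenever the very general fiber is simple.
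\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An elliptic fibration on a complex K3 surface has at least three singular fibers, and at least six if all of them are semistable. In higher dimension, elliptic K3 surfaces are replaced by Lagrangian fibrations of hyperk\"ahler manifolds. The base of such a fibration is a projective space: this was proved by J.-M. Hwang \cite{Hw} for smooth bases, and recently in general in \cite{OAI}. The critical values form a hypersurface, by a result of Hwang-Oguiso \cite[Prop. 3.1]{HO}, and its degree plays the role of the number of singular fibers.

In this paper we ask how small this degree can be, and which fibrations make it smallest.

\subsection{Discriminants of Lagrangian fibrations}

Let $X$ be a projective irreducible holomorphic symplectic manifold of dimension $2n\geq 4$, with symplectic form $\sigma$, and let $\pi:X\to\PP^n$ be a Lagrangian fibration. Denote by $D=\bigcup_i D_i$ the reduced discriminant, written as the union of its irreducible components, and set $U:=\PP^n\setminus D$.

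Two kinds of results on $\deg D$ were available. J. Sawon \cite{Saw} expressed it in terms of $\int_X\sqrt{\hat A}$ and of the polarization type of the fibers, assuming that the general singular fibers are of the simplest semistable kind. His formula gives $6(n+3)$ for Beauville-Mukai systems and $6(n+1)$ for their generalized Kummer analogues, but it yields a numerical bound only when these invariants are under control. On the other hand, a non-isotrivial fibration has generically finite period map by a theorem of B. Bakker \cite{Bak}. Then $U$ is of log general type by K. Zuo \cite{Zuo}, which means that $\deg D\geq n+2$.

Our statements involve the following objects.
\begin{itemize}
\item $\V$ is the rational variation of Hodge structure on $U$ with fibers $\V_x=H_1(X_x,\Q)$.
\item $r_i$ is the rank of $T-1$, where $T$ is the monodromy of $\V$ along a meridian of $D_i$. One always has $r_i\leq 2$ (see Lemma \ref{L:rank}).
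\item $\Ver(\pi)\subseteq H^2(X,\Q)$ is the span of the classes of the irreducible components of $\pi^{-1}(D)$, and
$$\beta(\pi):=b_2(X)-1-\dim\Ver(\pi).$$
We have $\beta(\pi)\geq 2$. Moreover, $\beta(\pi)=b_2(X)-2$ if $X$ has Picard number two or if every $\pi^{-1}(D_i)$ is irreducible.
\end{itemize}

Two classical constructions produce fibrations whose fibers are isogenous to products of elliptic curves. An elliptic K3 surface $S\to\PP^1$ with a section induces $S^{[n]}\to\Sym^n\PP^1$. Given two elliptic curves $\Gamma,E$ and a line bundle $N$ of degree $n+1$ on $\Gamma$, the generalized Kummer variety of $\Gamma\times E$ is fibered over $|N|$. We say that $\pi$ is of \emph{Hilbert type} (resp. of \emph{Kummer type}) if, for a suitable identification of the bases, $\V$ is isomorphic on a dense open subset to the variation of Hodge structure of a fibration of the first (resp. second) kind.

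\subsection{Main results}

\begin{thmA}
Let $\pi:X\to\PP^n$ be a Lagrangian fibration of a projective irreducible holomorphic symplectic manifold, with $n\geq 2$, and let $D$ be its reduced discriminant.
\begin{enumerate}[(i)]
\item We have $\deg D\geq 2n+1$, and this value is attained for every $n$. If equality holds, then $\pi$ is of Hilbert type and the corresponding elliptic K3 surface has exactly three singular fibers.
\item If the very general fiber of $\pi$ is simple, then $\deg D\geq (5n+1)/2$.
\item If $r_i\leq 1$ for every $i$, then
$$\deg D\geq 5n-1+\beta(\pi)\geq 5n+1.$$
In particular, if moreover $X$ has Picard number two, then $\deg D\geq 5n+b_2(X)-3$.
\end{enumerate}
\end{thmA}

Theorem A will be deduced from a structural result on the integer
\begin{equation}\label{E:w}
w(\pi):=\sum_i r_i\deg D_i-4n-\beta(\pi).
\end{equation}
This is the rank of the part of the Mordell-Weil group over a very general line that does not come from $X$ (see Proposition \ref{P:VHS} and \S\ref{S:MW}).

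\begin{thmB}
Keep the assumptions of Theorem A.
\begin{enumerate}[(i)]
\item $w(\pi)\geq 0$.
\item $w(\pi)=0$ if and only if $\pi$ is of Hilbert type or of Kummer type.
\item If the very general fiber of $\pi$ is simple, then $w(\pi)\geq n-1$.
\end{enumerate}
\end{thmB}

Let us say what these statements do and do not contain.

Theorem B(i), and hence the bare inequality in Theorem A(i), is a short consequence of the Grothendieck-Ogg-Shafarevich formula \cite{Ray}. The main work lies in Theorem B(ii) and B(iii), which give the equality case and the coefficient $5$.

The classification in Theorem B(ii) is up to isogeny of the fibers; we make no claim on the birational type of $X$. The same two constructions appear in the work of Kim-Laza-Martin \cite{KLM} on isotrivial fibrations, but we do not assume isotriviality.

Theorem A(iii) is an equality for the general Beauville-Mukai system in dimension four, where $\deg D=30$ and $b_2=23$. For large $n$ we do not know the optimal bounds in Theorem A(ii) and A(iii). The general Beauville-Mukai system has $w=2n-3$ and its Kummer analogue has $w=2n+1$. This suggests that $6$ is the correct coefficient in Theorem A(iii), but we do not prove it.

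\subsection{Sketch of the proof of Theorem B}

Fix a very general point $b\in\PP^n$, and let $\ell$ move in the space $P\cong\PP^{n-1}$ of lines through $b$. The groups $H^1(\ell,j_*\V)$ form a local system on an open subset of $P$. It is the sum of a constant part of rank $\beta(\pi)$ and of a part $\W$ of rank $w(\pi)$ and of Hodge type $(1,1)$.

The key observation is that $\sigma$ restricts the lines along which $\V$ acquires a fixed part: such a line is annihilated by the corresponding periods of $\sigma$ (Lemma \ref{L:periods}).

If $\W=0$, then braid monodromy forces a fixed part along every line tangent to a suitable component of $D$. By the key observation, this component is the dual variety of a curve, and we recover the fibration from this curve.

If the fibers are simple, then no line through $b$ carries a fixed part. Consequently, evaluating Mordell-Weil sections at $b$ gives a \emph{morphism} from a Galois cover of $P$ to $\Pic^0(X_b)^{w(\pi)}$. We pull back a Galois invariant semipositive $(1,1)$-form of rank $w(\pi)$. Its class comes from $\PP^{n-1}$, so its top power is non-zero, and $w(\pi)\geq n-1$. This step was modeled on the principle, due to Gaffney-Lazarsfeld \cite{GL} and Lazarsfeld \cite{Laz}, that an irregular branched cover of projective space must have large degree. Here the degree is replaced by the rank of a representation.

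\subsection{Outline of the paper}

Section \ref{S:prel} gathers the facts on Lagrangian fibrations that we need, including the lemma on periods. Section \ref{S:lines} describes the cohomology over a line and proves Theorem B(i). Theorem B(ii) is proved in Section \ref{S:split}, Theorem B(iii) in Section \ref{S:simple}, and Theorem A in Section \ref{S:final}.

\subsection*{Notations}

\begin{convention}
We work over $\C$. Cohomology has rational coefficients unless otherwise specified. For a subvariety $Z\subseteq\PP^n$ we set $X_Z:=\pi^{-1}(Z)$.
\end{convention}

\begin{convention}
We fix an ample line bundle $L$ on $X$. It induces a monodromy invariant symplectic form on $\V$, by which we identify the local systems $\V$, $\V^\vee$ and $R^1\pi_*\Q_{|U}$. Tate twists are omitted.
\end{convention}

\begin{convention}\label{N:verygeneral}
We fix a countable algebraically closed field $k_0\subset\C$ over which $X$, $L$ and $\pi$ are defined. A point $b\in\PP^n$ is \textbf{very general} if it is generic over $k_0$. A line through $b$ is very general if it is generic over $k_0(b)$.
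\end{convention}

\begin{convention}
If $Z\not\subseteq D$ is a linear subspace, an \textbf{invariant along $Z$} is a global section of $\V_{|Z\cap U}$. By Zariski's theorem (see \cite[Chap. 4]{Dim}), the fundamental group of a general line of $Z$, minus $D$, surjects onto $\pi_1(Z\cap U)$. Hence $Z$ and its general line have the same invariants.
\end{convention}

\section{Preliminaries on Lagrangian fibrations}\label{S:prel}

\subsection{The variation of Hodge structure}

We will use the following two known results.

\begin{fact}[Matsushita, Oguiso]\label{F:Mat}
\noindent
\begin{enumerate}[(i)]
\item The morphism $\pi$ is flat, its smooth fibers are Lagrangian abelian varieties, and $R^k\pi_*\OO_X\cong\Omega^k_{\PP^n}$ for every $k$.
\item For $x\in U$, the restriction map $H^2(X)\to H^2(X_x)$ has rank one.
\end{enumerate}
\end{fact}
\begin{proof}
For (i) see \cite{Mat1} and \cite{Mat2}. For (ii) see \cite{Ogu}. Both are reviewed in \cite{HM}.
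\end{proof}

\begin{fact}[Deligne]\label{F:Del}
Let $f:Y\to S$ be a smooth projective morphism of smooth connected quasi-projective varieties.
\begin{enumerate}[(i)]
\item The monodromy invariants in $H^k(Y_s)$ are the image of $H^k(\overline Y)$, for any smooth projective compactification $\overline Y$ of $Y$. In particular, they form a sub-Hodge structure.
\item The variation of Hodge structure $R^kf_*\Q$ is semisimple.
\item For very general $s$, each endomorphism of the Hodge structure $H^k(Y_s)$ commutes with a finite index subgroup of $\pi_1(S,s)$.
\end{enumerate}
\end{fact}
\begin{proof}
See \cite[\S 4.1, \S 4.2]{Del1} and \cite[Prop. 7.5]{Del2}.
\end{proof}

\begin{lemma}\label{L:irred}
The variation of Hodge structure $\V$ is irreducible and has no non-zero global section.
\end{lemma}
\begin{proof}
The second assertion follows from Fact \ref{F:Del}(i), since $H^1(X)=0$. A non-trivial sub-variation and its orthogonal complement would give two independent invariant classes in $H^2(X_x)$. This is excluded by Facts \ref{F:Del}(i) and \ref{F:Mat}(ii).
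\end{proof}

\subsection{Periods along lines}

Let $x\in U$. Contraction with $\sigma$ identifies $T_x\PP^n$ with $H^0(X_x,\Omega^1)$. Integration over cycles therefore gives an isomorphism of real vector spaces
\begin{equation}\label{E:alpha}
\alpha:\V_x\otimes\R\stackrel{\cong}{\longrightarrow}T_x^*\PP^n,\qquad \alpha_\gamma(v)=\int_\gamma\iota_{\wt v}\sigma,
\end{equation}
where $\wt v$ is any lift of $v$ along $X_x$. A rational subspace of $\V_x$ is a sub-Hodge structure exactly when its real span is sent to a complex subspace.

\begin{lemma}\label{L:periods}
Let $\ell$ be any line through $x\in U$, and let $\gamma\in\V_x$ be invariant along $\ell$. Then $\alpha_\gamma$ vanishes on $T_x\ell$. In particular, if $X_x$ is simple, then no line through $x$ has a non-zero invariant.
\end{lemma}
\begin{proof}
Let $Y$ be a smooth projective compactification of $X_{\ell\cap U}$ that maps to $X$, and let $f:Y\to\ell$ be the projection. Let $\kappa$ be the pull-back to $Y$ of a K\"ahler form in the class $c_1(L)$. By Fact \ref{F:Del}(i) and the hard Lefschetz theorem on $X_x$, there is a harmonic $1$-form $\eta$ on $Y$ such that $(\eta\wedge\kappa^{n-1})_{|X_x}$ is Poincar\'e dual to $\gamma$.

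The form $\sigma\wedge\eta^{0,1}\wedge\kappa^{n-1}$ is closed and has bidegree $(n+1,n)$. Its direct image under $f$ is a closed current of bidegree $(1,0)$ on $\ell\cong\PP^1$, that is, a holomorphic $1$-form. So it is zero. Since $\sigma$ vanishes on the fibers, the value of this $1$-form on $v\in T_x\ell$ is, up to sign,
$$\int_{X_x}\iota_{\wt v}\sigma\wedge\eta^{0,1}\wedge\kappa^{n-1}=\int_{X_x}\iota_{\wt v}\sigma\wedge\eta\wedge\kappa^{n-1}=\pm\alpha_\gamma(v).$$
This proves the first assertion.

The invariants along $\ell$ form a sub-Hodge structure of $\V_x$. It is a proper one, by the first assertion and the surjectivity of \eqref{E:alpha}. This proves the second assertion.
\end{proof}

\subsection{Local monodromy}

The next lemma is the codimension one case of the $\delta$-regularity of Lagrangian fibrations (see \cite{dCKS}, and compare \cite{HO}). We include the argument because we need the statement in terms of monodromy.

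\begin{lemma}\label{L:rank}
For every $i$ we have $r_i\leq 2$.
\end{lemma}
\begin{proof}
Let $p$ be a general point of $D_i$, let $F$ be the reduced fiber over $p$, and choose coordinates $t_1,\dots,t_n$ centered at $p$ with $D_i=\{t_1=0\}$. Apply generic smoothness to a stratification of $X_{D_i}$ by smooth subvarieties. It shows that $\pi^*dt_2,\dots,\pi^*dt_n$ are linearly independent at each point of $F$. Their Hamiltonian vector fields commute and are tangent to the fibers. So they define an action of $\C^{n-1}$ on $F$ with discrete stabilizers.

This action lifts to the normalization $F'$ of an irreducible component of $F$. Let $L'$ be the pull-back of $L$ to $F'$, and consider the homomorphism
$$\psi:\C^{n-1}\longrightarrow\Pic^0(F'),\qquad g\mapsto g^*L'\otimes L'^{-1}.$$
A one-parameter subgroup in the kernel of $\psi$ would lie in the linear algebraic group of automorphisms of $(F',L')$, and would have a fixed point by Borel's theorem. Hence $\psi$ has discrete kernel.

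The image of $\psi$ lies in the image of $\Pic^0(F)\to\Pic^0(F')$. The latter is therefore an abelian variety of dimension at least $n-1$. Comparing Tate modules, we get $b_1(F)\geq 2n-2$.

Now let $\Delta=\{t_2=\dots=t_n=0\}$ be a small disc, and let $t\in\Delta^*:=\Delta\setminus\{p\}$. The space $X_\Delta$ is a manifold that retracts onto $F$, and $H^1(X_\Delta)$ injects into $H^1(X_{\Delta^*})$. The kernel of $H^1(X_{\Delta^*})\to H^1(X_t)$ is $\pi^*H^1(\Delta^*)$. Its non-zero elements have non-zero residues along $F$, so they do not extend to $X_\Delta$. Thus $H^1(F)$ injects into the invariant part of $H^1(X_t)$, which gives $r_i\leq 2$.
\end{proof}

\section{The cohomology over a line}\label{S:lines}

From now on $b\in U$ is a very general point, and $P\cong\PP^{n-1}$ is the space of lines through $b$.

\subsection{Parabolic cocycles}\label{S:cocycles}

Let $\ell\in P$ be transversal to $D$, and let $j:\ell\cap U\hookrightarrow\ell$ be the inclusion. Choose meridians $\gamma_1,\dots,\gamma_N$ that generate $\pi_1(\ell\cap U,b)$ with the single relation $\gamma_1\cdots\gamma_N=1$. Let $T_m$ be the action of $\gamma_m$ on $\V_b$, and set $I_m:=\im(T_m-1)$.

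The group $\HH_\ell:=H^1(\ell,j_*\V)$ is the subspace of $H^1(\ell\cap U,\V)$ formed by the classes that are trivial on each $\langle\gamma_m\rangle$. Writing $c_m=c(\gamma_m)$ for a cocycle $c$, it is the quotient of
$$Z_\ell:=\Big\{(c_m)\in\bigoplus_m I_m\ :\ \sum_m T_1\cdots T_{m-1}c_m=0\Big\}$$
by the coboundaries $((T_m-1)v)_m$, for $v\in\V_b$.

\begin{lemma}\label{L:cocycles}
Let $k\geq 0$, and suppose that $T_{k+1},\dots,T_N$ have no common non-zero fixed vector. Then the projection $Z_\ell\to\bigoplus_{m\leq k}I_m$ is surjective. Moreover,
\begin{equation}\label{E:GOS}
\dim\HH_\ell=\sum_i r_i\deg D_i-4n.
\end{equation}
\end{lemma}
\begin{proof}
The orthogonal of $I_m$ for the symplectic form is $\ker(T_m-1)$. Hence $\sum_{m>k}I_m=\V_b$. For $c\in I_m$ we have $T_{k+1}\cdots T_{m-1}c\equiv c$ modulo $I_{k+1}+\dots+I_{m-1}$. By induction on $m$, the map
$$\bigoplus_{m>k}I_m\longrightarrow\V_b,\qquad (c_m)\mapsto\sum_{m>k}T_1\cdots T_{m-1}c_m$$
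is surjective. This gives the first assertion.

By Lemma \ref{L:irred} and Zariski's theorem, the hypothesis holds for $k=0$. So $\dim Z_\ell=\sum_m\dim I_m-2n$, and the coboundaries form a subspace of dimension $2n$.
\end{proof}

\subsection{The variable part}

Let $P^\circ\subseteq P$ be a dense open subset over which $\ell$ is transversal to $D$, the variety $X_\ell$ is smooth, and the morphisms $X_\ell\to\ell$ form a topologically locally trivial family. The groups $\HH_\ell$ form a local system $\HH$ on $P^\circ$.

\begin{prop}\label{P:VHS}
The local system $\HH$ underlies a polarizable variation of Hodge structure of weight two with $h^{2,0}=1$. It decomposes as
$$\HH=\HH^{\rm inv}\oplus\W,$$
where $\HH^{\rm inv}$ is constant of rank $\beta(\pi)\geq 2$, while $\W$ has rank $w(\pi)$, has Hodge type $(1,1)$, and has no non-zero global section.
\end{prop}
\begin{proof}
Let $K_\ell\subseteq H^2(X_\ell)$ be the kernel of the restriction to a smooth fiber. Let $\Ver_\ell\subseteq K_\ell$ be the span of the classes of the components of the fibers. By the decomposition theorem for $X_\ell\to\ell$ (see \cite{BBD}, or \cite[\S 15]{Zuc}), the Leray spectral sequence over $\ell\cap U$ maps $K_\ell$ onto $\HH_\ell$. Since $H^2(\ell\cap U)=0$, the kernel consists of the classes that vanish on $X_{\ell\cap U}$. Therefore
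\begin{equation}\label{E:KV}
\HH_\ell\cong K_\ell/\Ver_\ell,
\end{equation}
and this defines the variation of Hodge structure.

By Fact \ref{F:Mat}(i), the higher direct images of $\OO_X$ commute with base change. Since $\Omega^1_{\PP^n|\ell}\cong\OO(-2)\oplus\OO(-1)^{n-1}$, we get
\begin{equation}\label{E:h0q}
h^1(X_\ell,\OO)=0,\qquad h^2(X_\ell,\OO)=1.
\end{equation}
The restriction of $\sigma$ to $X_\ell$ is non-zero because $\dim X_\ell>n$, and it vanishes on the fibers. So it spans $\HH_\ell^{2,0}$.

Let $K\subseteq H^2(X)$ be the kernel of the restriction to a smooth fiber. It has dimension $b_2(X)-1$ by Fact \ref{F:Mat}(ii).

\smallskip
\un{CLAIM:} The monodromy invariants of $\HH_\ell$ are isomorphic to $K/\Ver(\pi)$.
\smallskip

The varieties $X_\ell$ are the fibers of $\Bl_{X_b}X\to P$, and the exceptional divisor restricts to an element of $\Ver_\ell$. By Fact \ref{F:Del}(i) and (ii), the invariants of \eqref{E:KV} are the image of $K$.

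Suppose that $y\in K$ maps to zero. Its Leray class in $H^1(U,\V)$ vanishes on $\ell\cap U$. So this class is zero, because $\pi_1(\ell\cap U)\to\pi_1(U)$ is surjective. Hence $y_{|X_U}\in\pi^*H^2(U)$. By strictness of morphisms of mixed Hodge structures, $y_{|X_U}$ lies in $\pi^*W_2H^2(U)$. But $W_2H^2(U)$ is the image of $H^2(\PP^n)$, which is zero. Thus $y_{|X_U}=0$, that is, $y\in\Ver(\pi)$. Conversely, $\Ver(\pi)$ clearly maps to zero, and the Claim is proved.

\smallskip
So $\HH^{\rm inv}$ has rank $\beta(\pi)$, and its complexification contains $\sigma$ and $\overline\sigma$. Its orthogonal complement $\W$ is then of type $(1,1)$, and it has rank $w(\pi)$ by \eqref{E:w} and \eqref{E:GOS}.
\end{proof}

In particular, Theorem B(i) holds.

\section{Fibrations with no variable part}\label{S:split}

In this section we prove Theorem B(ii). For $t\in(\PP^n)^\vee$ we denote by $H_t\subset\PP^n$ the corresponding hyperplane.

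\subsection{A curve of hyperplanes with a fixed part}

\begin{prop}\label{P:curve}
Assume that $w(\pi)=0$. Then there is an irreducible curve $\Gamma\subset(\PP^n)^\vee$ such that $\V$ has a non-zero invariant along $H_t$ for general $t\in\Gamma$.
\end{prop}
\begin{proof}
Let $D'\subseteq D$ be the union of the components with $r_i>0$. It is non-empty by \eqref{E:GOS}. The local system $\V$ extends over $\PP^n\setminus D'$, and the other components contribute nothing to $Z_\ell$. So we may use $D'$ in place of $D$ in \S\ref{S:cocycles}.

Let $\Pi$ be a general plane through $b$, and consider the pencil of lines of $\Pi$ through $b$. Let $\ell_0$ be a member that fails to be transversal to $D'$ at exactly one point $p$. On a nearby line $\ell$, choose the meridians so that $\gamma_1,\dots,\gamma_k$ correspond to the points of $\ell\cap D'$ near $p$. Then $\gamma_{k+1},\dots,\gamma_N$ generate $\pi_1(\ell_0\setminus D')$. Moving $\ell$ around $\ell_0$ induces an automorphism $\varphi$ of $\pi_1(\ell\setminus D',b)$ that fixes $\gamma_{k+1},\dots,\gamma_N$. The corresponding monodromy of $\HH$ is $c\mapsto c\circ\varphi$.

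\smallskip
\un{CLAIM 1:} If $\V$ has no non-zero invariant along $\ell_0$, then $c\circ\varphi=c$ for all $c\in Z_\ell$, and $(c_1,\dots,c_k)$ takes every value in $I_1\oplus\dots\oplus I_k$.
\smallskip

Since $w(\pi)=0$, the cocycle $c\circ\varphi-c$ is the coboundary of a vector $v$. It vanishes on $\gamma_{k+1},\dots,\gamma_N$. So $v$ is invariant along $\ell_0$, and $v=0$. The second assertion is Lemma \ref{L:cocycles}.

\smallskip
\un{CLAIM 2:} If $D'$ has a component $D_1$ of degree at least two, then its dual variety is a curve with the required property.
\smallskip

Let $\T$ be the closure, in the Grassmannian of lines, of the set of lines tangent to $D_1$ at a smooth point. It is irreducible of dimension $2n-3$. Take for $\ell_0$ a member of our pencil tangent to $D_1$. It is a general member of $\T$ and is simply tangent. Hence $k=2$ and $\varphi$ is the half twist, with $\varphi(\gamma_2)=\gamma_1$.

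If $\ell_0$ had no non-zero invariant, Claim 1 would give $c_1=c_2$ for all $c_1\in I_1$ and $c_2\in I_2$. This is absurd, since $I_1\neq 0$. So the general member of $\T$ has a non-zero invariant.

The members of $\T$ through $b$ form a hypersurface of $P=\PP(T_b\PP^n)$. By Lemma \ref{L:periods}, a dense open subset of this hypersurface lies in the union of the countably many hyperplanes $\PP(\ker\alpha_\gamma)$, with $0\neq\gamma\in\V_b$. So the cone swept out by the tangent lines from $b$ is a finite union of hyperplanes.

This cone is the join of $b$ and of the polar variety $\{x\in D_1^{\rm sm}:b\in T_xD_1\}$. At a general point $x$ of the polar variety, the tangent hyperplane to the cone is spanned by $b$ and by the tangent space to the polar variety. So it equals $T_xD_1$. Hence only finitely many tangent hyperplanes of $D_1$ pass through the general point $b$, which means that the dual variety $\Gamma$ of $D_1$ is a curve.

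The pairs $(t,\ell)$ with $t\in\Gamma$ and $\ell\subseteq H_t$ form an irreducible variety of dimension $2n-3$, whose image in the Grassmannian contains $\T$. So the general line of a general $H_t$ is a general member of $\T$, and Claim 2 follows.

\smallskip
\un{CLAIM 3:} If all the components of $D'$ are hyperplanes, then there is a pencil of hyperplanes with the required property.
\smallskip

It is enough to find a multiple point $p$ of the line arrangement $D'\cap\Pi$ such that the line joining $b$ and $p$ has a non-zero invariant. Indeed, $p$ lies on a codimension two linear space $\Lambda$ that is an intersection of components of $D'$. The line joining $b$ and $p$ is general among the lines meeting $\Lambda$, so we can take the pencil of hyperplanes containing $\Lambda$.

Suppose that there is no such point. Fix a line $L_1$ of the arrangement and a small tubular neighborhood $\mathcal N$ of $L_1$ in $\Pi$. Away from small balls around the multiple points, $\mathcal N\setminus D'$ is a bundle of punctured discs, and the meridian of $L_1$ is central in its fundamental group. Denoting its monodromy by $T$, we see that $\mathbb I:=\im(T-1)$ is a non-zero local subsystem of $\V$ on this part of $\mathcal N\setminus D'$.

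Let $p\in L_1$ be a multiple point. Choose the local generators $\gamma_1,\dots,\gamma_k$ so that $\gamma_1$ is a meridian of $L_1$. Here $\varphi$ is the full twist: it conjugates each $\gamma_m$, for $m\leq k$, by $\omega=\gamma_1\cdots\gamma_k$. The monodromy $T_\omega$ of $\omega$ commutes with $T_1,\dots,T_k$, so the equality $c\circ\varphi=c$ reads
$$(T_\omega-1)c_m=(T_m-1)c(\omega)\qquad(1\leq m\leq k).$$
By Claim 1 we may take $c_1\in I_1$ arbitrary and $c_2=\dots=c_k=0$. Then $c(\omega)=c_1$, and we find that $T_2,\dots,T_k$ act trivially on $I_1$.

Thus $\mathbb I$ extends to a local subsystem of $\V$ on all of $\mathcal N\setminus D'$, and it has trivial monodromy around the lines other than $L_1$. Now $\mathcal N$ contains a general line $\ell'$ of $\Pi$. On $\ell'\setminus D'$, the local system $\mathbb I$ has trivial monodromy around all the punctures but one, so it is constant. This contradicts Lemma \ref{L:irred}, and proves Claim 3 and the Proposition.
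\end{proof}

\subsection{Recovering the fibration}

\begin{proof}[Proof of Theorem B(ii)]
Assume that $w(\pi)=0$, and let $\Gamma$ be as in Proposition \ref{P:curve}. Let $d$ be its degree and $\wt\Gamma$ its normalization. Consider the incidence variety
$$\Phi:=\{(t,x)\in\wt\Gamma\times\PP^n:x\in H_t\},\qquad p:\Phi\to\wt\Gamma,\qquad q:\Phi\to\PP^n.$$
The morphism $p$ is a $\PP^{n-1}$-bundle, and $q$ is generically finite of degree $d$.

Over a dense open subset $\Gamma^\circ\subseteq\wt\Gamma$, the invariants along the hyperplanes $H_t$ form a variation of Hodge structure $\LL$, with $p^*\LL\subseteq q^*\V$. For $x\in H_t\cap U$, the space $\LL_t$ is a non-zero sub-Hodge structure of $\V_x$. By Lemma \ref{L:periods}, $\alpha$ sends it into the conormal line of $H_t$. Therefore
\begin{equation}\label{E:conormal}
\rk\LL=2,\qquad\text{and } \alpha(\LL_t\otimes\R)\text{ is the conormal line of $H_t$ at $x$.}
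\end{equation}

Choose a dense open subset $U^\circ\subseteq U$ over which $q$ is finite and \'etale, with $p(q^{-1}(U^\circ))\subseteq\Gamma^\circ$. On $U^\circ$ we have a morphism of variations of Hodge structure
$$\Sigma:q_*p^*\LL\longrightarrow\V.$$
Its fiber at $x$ is the sum map $\bigoplus_{m=1}^d\LL_{t_m}\to\V_x$, where $H_{t_1},\dots,H_{t_d}$ are the hyperplanes through $x$. It is surjective by Lemma \ref{L:irred}. By \eqref{E:conormal}, the conormal lines of the $H_{t_m}$ span $T_x^*\PP^n$. So $\Gamma$ is non-degenerate and $d\geq n$.

For a general line $\ell$, the morphism $p$ restricts to an isomorphism
\begin{equation}\label{E:pencil}
q^{-1}(\ell)\stackrel{\cong}{\longrightarrow}\wt\Gamma.
\end{equation}

\smallskip
\un{CASE 1:} $d=n$.
\smallskip

Then $\Gamma$ is a rational normal curve, $q$ is the universal divisor over $\PP^n=\Sym^n\Gamma$, and $\Sigma$ is an isomorphism. Choosing a lattice in $\LL$, we obtain a relatively minimal elliptic surface $S\to\Gamma\cong\PP^1$ with a section, whose variation of Hodge structure is $\LL$. By \eqref{E:pencil} we have
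\begin{equation}\label{E:Hilb}
\HH_\ell\cong H^1(\Gamma,j_*\LL).
\end{equation}
This is an isomorphism of Hodge structures. Indeed, Zucker's Hodge structure on these groups is compatible with finite direct images and with the Leray spectral sequence (see \cite[\S 7, \S 15]{Zuc}). The right-hand side has $h^{2,0}=p_g(S)$, so $p_g(S)=1$ by Proposition \ref{P:VHS}. A relatively minimal elliptic surface over $\PP^1$ with a section and with $p_g=1$ is a K3 surface. Hence $\pi$ is of Hilbert type.

\smallskip
\un{CASE 2:} $d>n$.
\smallskip

Let $\mathbb K:=\ker\Sigma\neq 0$. Take $x$ near a general point of the dual hypersurface of $\Gamma$, and let $T$ be the local monodromy there. Two of the points $t_m$, say $t_1$ and $t_2$, come together at a point of $\Gamma^\circ$, while the others stay distinct and in $\Gamma^\circ$. So $T$ exchanges the summands $\LL_{t_1}$ and $\LL_{t_2}$, and it is the identity on the remaining ones.

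By \eqref{E:conormal}, the subspaces $\LL_{t_1}$ and $\LL_{t_2}$ of $\V_x$ meet only in $0$. Hence $\mathbb K_x\cap(\LL_{t_1}\oplus\LL_{t_2})=0$, and $T$ acts trivially on $\mathbb K_x$. For $(\gamma_m)\in\mathbb K_x$, it follows that $\gamma_1=0$ if and only if $\gamma_2=0$.

The monodromy group of $q$ is the full symmetric group (see \cite[Chap. III, \S 1]{ACGH}), so the same holds for any two indices. Thus each projection $\mathbb K_x\to\LL_{t_m}$ is injective. It is then bijective, because $\mathbb K_x$ is a non-zero Hodge structure of odd weight. We conclude that
\begin{equation}\label{E:kernel}
d=n+1\qquad\text{and}\qquad q^*\mathbb K\cong p^*\LL\ \text{ on }q^{-1}(U^\circ).
\end{equation}

We next show that $\LL$ is constant. Fix a general $t_0\in\Gamma^\circ$. By \eqref{E:kernel}, $\mathbb K$ is constant on $H_{t_0}\cap U^\circ$. Applying \eqref{E:kernel} again, $p^*\LL$ is constant on
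$$\Phi':=\{(t,x)\in\Phi:t\neq t_0,\ x\in H_{t_0}\cap U^\circ\}.$$
This is a non-empty open subset of a $\PP^{n-2}$-bundle over an open subset of $\Gamma^\circ$. So $\pi_1(\Phi')\to\pi_1(\Gamma^\circ)$ is surjective, and $\LL$ is constant.

Write $\LL=H_1(E,\Q)$ for an elliptic curve $E$. Since $\V$ has no non-zero global section, $\Sigma$ vanishes on the diagonal copy of $\LL$. Comparing ranks, we get $\V\cong H_1(E,\Q)\otimes(q_*\Q/\Q)$. By \eqref{E:pencil},
\begin{equation}\label{E:Kum}
\HH_\ell\cong H_1(E,\Q)\otimes H^1(\wt\Gamma,\Q).
\end{equation}
As $\HH_\ell\neq 0$, the curve $\wt\Gamma$ has positive genus. By the theorems of Clifford and Riemann-Roch, a non-degenerate curve of degree $n+1$ and positive geometric genus in $(\PP^n)^\vee$ is an elliptic normal curve. So $\PP^n=|N|$ for a line bundle $N$ of degree $n+1$ on $\Gamma$. Moreover, $\V$ is the variation of Hodge structure of the kernels of the sum maps $E^{n+1}\to E$, with the factors indexed by the points of a divisor in $|N|$. Hence $\pi$ is of Kummer type.

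\smallskip
Conversely, if $\pi$ is of Hilbert type (resp. of Kummer type), then \eqref{E:Hilb} (resp. \eqref{E:Kum}) trivializes the local system $\HH$. So $w(\pi)=0$.
\end{proof}

\section{Fibrations with simple fibers}\label{S:simple}

Throughout this section we assume that $X_b$ is simple. Fibrations of Hilbert or Kummer type have non-simple fibers, so $w:=w(\pi)>0$ by Theorem B(ii).

\subsection{The Mordell-Weil group over a line}\label{S:MW}

Let $\J\to U$ be the abelian scheme $\Pic^0(X_U/U)$, and let $\ell\in P$ be very general. Let $M_\ell$ be the group of line bundles on $X_\ell$ that are numerically trivial on the smooth fibers, modulo those defined by divisors supported in fibers. Restriction to the fibers embeds $M_\ell$ in the group of sections of $\J$ over $\ell\cap U$.

By \eqref{E:h0q}, the Picard group of $X_\ell$ coincides with its N\'eron-Severi group. This has three consequences.
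\begin{enumerate}[(a)]
\item $M_\ell$ is finitely generated. By \eqref{E:KV} and the Lefschetz theorem on $(1,1)$-classes, $M_\ell\otimes\Q$ is the space of Hodge classes in $\HH_\ell$.
\item The sections in $M_\ell$ are defined over the algebraic closure of $k_0(\ell)$.
\item $\Pic(X_\ell)$ is identified with the Picard group of the geometric generic fiber of $\Bl_{X_b}X\to P$. The absolute Galois group of $\C(P)$ acts on it through a finite quotient, compatibly with the monodromy.
\end{enumerate}

By Proposition \ref{P:VHS}, $\W_\ell$ consists of Hodge classes. So we can choose a Galois stable free subgroup $M\subseteq M_\ell$ with $M\otimes\Q=\W_\ell$. Let $G$ be a finite quotient of the Galois group through which it acts on $M$. We have $\rk M=w$ and $M^G=0$.

Let $Y\to P$ be the normalization of $P$ in the corresponding Galois extension, so that $Y/G=P$. Let $\wt Y\to Y$ be a resolution of singularities. The pulled back family of lines $\wt Y\times_P\Bl_b\PP^n$ is smooth; denote by $\mathcal Z$ its open subset lying over $U$.

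Each $s\in M$ is a rational section of the pull-back of $\J$ to $\mathcal Z$. A rational section of an abelian scheme over a smooth variety is everywhere defined (see \cite[\S 8.4, Cor. 6]{BLR}). So $s$ is a section over all of $\mathcal Z$. Evaluating at the point $b$ of each line, we obtain a morphism
$$\nu:\wt Y\longrightarrow A:=\Hom(M,\J_b)\cong\J_b^{\,w}.$$
As a rational map on $Y$, it is equivariant for the natural actions of $G$.

\begin{lemma}\label{L:nu}
The morphism $\nu$ factors through $Y$, and it is not constant.
\end{lemma}
\begin{proof}
The variety $Y$ is normal, so for the first assertion it is enough to prove the following: if $C\to\wt Y$ is a morphism from a smooth projective connected curve, whose image lies over a single line $\ell_0\in P$, then $\nu$ is constant on $C$.

Let $s\in M$. It restricts to a morphism $C\times(\ell_0\cap U)\to\J$ over $\ell_0\cap U$. The induced maps $H_1(C,\Q)\to H_1(\J_x,\Q)$ form a morphism of local systems with constant source. So their image consists of invariants along $\ell_0$. Since $b\in\ell_0$ and $X_b$ is simple, this image is zero by Lemma \ref{L:periods}. Hence $C\to\J_b$ is constant, as required.

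Suppose now that $\nu$ is constant, with value $f\in A$. Then $f$ is $G$-invariant. For every $s\in M$ we have $\sum_{g\in G}gs\in M^G=0$, so
$$|G|\,f(s)=f\Big(\sum_{g\in G}gs\Big)=0.$$
This says that the section $|G|s$ over the very general line $\ell$ vanishes at $b$. By \ref{N:verygeneral}, the pair $(b,\ell)$ is a generic point of the variety of pointed lines over $k_0$. So $b$ is a generic point of $\ell$ over the algebraic closure of $k_0(\ell)$. By (b) above, $|G|s=0$. This is impossible, because $M$ is free and non-zero.
\end{proof}

\subsection{The rank estimate}

\begin{proof}[Proof of Theorem B(iii)]
Let $\lambda$ be a holomorphic $1$-form on $\J_b$. For $s\in M$, denote by $\lambda_s$ its pull-back under the evaluation map $A\to\J_b$ at $s$. Extend $s\mapsto\lambda_s$ linearly to $M\otimes\R$. Since $\nu$ is not constant, we can choose $\lambda$ so that $\nu^*\lambda_s\neq 0$ on $\wt Y$ for some $s$.

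Let $e_1,\dots,e_w$ be an orthonormal basis of $M\otimes\R$ for a $G$-invariant scalar product, and set
$$\theta:=\sqrt{-1}\,\sum_{k=1}^w\lambda_{e_k}\wedge\overline{\lambda_{e_k}}.$$
This is a closed semipositive $(1,1)$-form on $A$ with $\theta^{w+1}=0$. It does not depend on the orthonormal basis, so it is $G$-invariant.

By Lemma \ref{L:nu}, the class of $\nu^*\theta$ is the pull-back of a class in
$$H^2(Y,\R)^G=H^2(P,\R).$$
So $[\nu^*\theta]=c\,[h]$ for some $c\in\R$, where $h$ is the pull-back to $\wt Y$ of a Fubini-Study form on $P$. The form $h$ is strictly positive on a dense open subset, and $\nu^*\theta$ is semipositive and not identically zero. Hence
$$c\int_{\wt Y}h^{n-1}=\int_{\wt Y}\nu^*\theta\wedge h^{n-2}>0,$$
and $c>0$. It follows that
$$\int_{\wt Y}\nu^*\theta^{n-1}=c^{n-1}\int_{\wt Y}h^{n-1}>0.$$
So $\theta^{n-1}\neq 0$, and therefore $w\geq n-1$.
\end{proof}

\section{Proof of Theorem A}\label{S:final}

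One more remark is needed for part (iii).

\begin{lemma}\label{L:simple}
If $r_i\leq 1$ for every $i$, then the very general fiber of $\pi$ is simple.
\end{lemma}
\begin{proof}
Let $T$ be the monodromy of a meridian. It is symplectic and $\rk(T-1)\leq 1$. So $(T-1)^2=0$, and $T^k-1=k(T-1)$ for every $k$.

Let $e$ be an endomorphism of the Hodge structure $\V_b$. By Fact \ref{F:Del}(iii), $e$ commutes with a positive power of $T$, hence with $T$. Meridians generate $\pi_1(U)$, so $e$ extends to an endomorphism of the variation $\V$. By Lemma \ref{L:irred}, $e$ is zero or invertible. Thus $X_b$ is simple.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma \ref{L:rank}, Proposition \ref{P:VHS} and \eqref{E:w}, we have
\begin{equation}\label{E:chain}
2\deg D\ \geq\ \sum_i r_i\deg D_i\ =\ 4n+\beta(\pi)+w(\pi)\ \geq\ 4n+2.
\end{equation}
This is the inequality in part (i).

Suppose that $\deg D=2n+1$. Then $r_i=2$ for all $i$, $\beta(\pi)=2$ and $w(\pi)=0$. By Theorem B(ii), $\pi$ is of Hilbert or of Kummer type. The second case is excluded, since \eqref{E:Kum} would give $\beta(\pi)=4$.

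So $\V$ comes from an elliptic K3 surface $S\to\PP^1$. The divisors of $\Sym^n\PP^1$ around which $\V$ has non-trivial monodromy are:
\begin{itemize}
\item the locus of non-reduced divisors, which has degree $2n-2$;
\item for each singular fiber of $S$, the hyperplane of divisors that contain the corresponding point.
\end{itemize}
All the $r_i$ are positive, so $D$ is the union of these divisors. Hence $S$ has exactly three singular fibers.

To see that the bound is attained, let $S$ be the elliptic K3 surface
$$y^2=x^3+t^5(t-1)^5,$$
whose singular fibers are of types $II^*$, $II^*$ and $IV$. The fibration $S^{[n]}\to\Sym^n\PP^1$ is smooth over the reduced divisors that avoid $0$, $1$ and $\infty$. So its discriminant has degree $(2n-2)+3=2n+1$. This completes the proof of part (i).

If the very general fiber is simple, then Theorem B(iii) and \eqref{E:chain} give $2\deg D\geq 4n+2+(n-1)$. This is part (ii).

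Finally, assume that $r_i\leq 1$ for all $i$. By Lemma \ref{L:simple} and Theorem B(iii),
$$\deg D\ \geq\ \sum_i r_i\deg D_i\ \geq\ 4n+\beta(\pi)+(n-1).$$
If $X$ has Picard number two, then $\Ver(\pi)$ is a non-zero subspace of the rational N\'eron-Severi group that contains no ample class. So it has dimension one, and $\beta(\pi)=b_2(X)-2$. This proves part (iii).
\end{proof}

\end{document}
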